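\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Global solutions of the Serre--Green--Naghdi equations]{Global weak solutions of the Serre--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


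\begin{abstract}
We prove that the one-dimensional Serre--Green--Naghdi equations, with or without a term modelling constant vorticity, have global weak solutions for initial data of arbitrary size. The data need not decay, and the initial depth may have jumps and dry zones. Outside a closed set of fluid particles of zero mass, the depth stays positive and the solution keeps the spatial smoothness of the data. In the periodic case we also obtain an energy inequality and weak--strong uniqueness.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper concerns the Cauchy problem for a fully nonlinear two-component system describing long water waves over a flat bed:
\begin{equation}\label{eq:Main}
  \left\{
    \begin{aligned}
      & h_{t} + (hu)_{x} = 0, \\
      & (hu)_{t} + (hu^{2} + p)_{x} = 0, \qquad
      p = \frac{g}{2}h^{2} + \frac{\alpha^{2}}{12}h^{3} + \frac{1}{3}h^{2}D^{2}h,
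    \end{aligned}
  \right.
\end{equation}
where $D=\partial_{t}+u\partial_{x}$. The unknowns are the depth $h\ge 0$ and the mean horizontal velocity $u$. The constant $g>0$ is the acceleration of gravity, and $\alpha\in\RR$ is the vorticity of an underlying current.

For $\alpha=0$ these are the \emph{Serre--Green--Naghdi} (SGN) equations \cite{Ser1953,SG1969,GN1976}, the standard dispersive model for shallow water waves of large amplitude. For $\alpha\neq0$ the additional term is the momentum flux of a linear shear, cf.~\cite{RG2015}. The system is then the constant vorticity model of Castro and Lannes~\cite{CL2014} without their higher order term coupling shear and dispersion. Our results are new already for $\alpha=0$.

Many well-known models are simplifications of the SGN equations, among them the Camassa--Holm (CH) equation \cite{CL2009} and its two-component extension \cite{CI2008}. Escher, Henry, Kolev and Lyons~\cite{EHKL2016} derived a family of two-component systems of this kind for flows with constant vorticity. They solved them locally in time as ordinary differential equations in Lagrangian variables, and gave a criterion for global existence. For several simplified models, solutions are known to continue for all time in a weak sense. This is the case for the CH equation \cite{XZ2000,BC2007} and the two-component CH system \cite{GHR2012}. It is also the case for the Saint-Venant system, where Lions, Perthame and Souganidis~\cite{LPS1996} treat arbitrary bounded data with dry zones.

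For the SGN equations themselves the existence theory has been local in time. The Cauchy problem is locally well-posed in Sobolev spaces if the depth is bounded away from zero \cite{Li2006,AL2008,DI2018,Inc2021}, and Lannes and M\'etivier~\cite{LM2018} constructed local solutions with a moving shoreline. Bae and Granero-Belinch\'on~\cite{BG2020} showed that certain smooth data which touch the bed have no global smooth solution. With surface tension, Guelmame~\cite{Gue2024} obtained global weak solutions of small energy, and he records the existence of global solutions without surface tension as an open question; see also \cite{LPP2019,DK2022}. The obstacle is that the energy then controls no derivative of $h$. However small it is, it gives neither compactness nor a positive lower bound for the depth.

We prove that \eqref{eq:Main} has a global weak solution whenever $h_{0}\ge0$, $u_{0}$ and $u_{0}'$ are bounded, and $h_{0}$ and $u_{0}'$ are continuous almost everywhere (Theorem~\ref{thm:global}). No smallness, decay or periodicity is assumed. This covers the Sobolev data of the local theory, as well as bores, isolated bodies of water, and the dam-break problem over a wet or a dry bed. The solution is partially regular. Up to any given time, all the fluid particles outside a closed set of zero mass stay away from the bed, and near them the solution is smooth in $x$ if the data are.

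In Section~\ref{sec:model} we scale the equations and define weak solutions. In Section~\ref{sec:lagrangian} we pass to Lagrangian variables, where the height of each water column solves an ordinary differential equation driven by a \emph{non-negative} pressure. In Section~\ref{sec:well-posedness} we introduce a regularisation which preserves this sign. Section~\ref{sec:estimates} contains the \textit{a priori} estimates. The main one bounds the energy locally in mass, and rests on a family of balance laws whose densities involve the time integral of the pressure. Global solutions are constructed in Section~\ref{sec:global-solutions}. The key point is that the width of a column is the reciprocal of its height, so that a column which reaches the bed at finite speed has a width which is not integrable in time. Almost no column can do this, and continuous dependence on the pressure then replaces the missing bound on $h_{x}$. Finally, in Section~\ref{sec:uniqueness}, we prove the energy inequality and weak--strong uniqueness for periodic solutions.

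\section{The model equations}
\label{sec:model}

\subsection{Scaling}

We measure $x$ in units of $1/\sqrt{3}$ and $t$ in units of $\sqrt{2/(3g)}$, and rescale $u$ and $p$ accordingly. The two conservation laws in \eqref{eq:Main} are unchanged, while
\begin{equation*}
  p = h^{2}\left(1+\beta h + D^{2}h\right), \qquad \beta := \frac{\alpha^{2}}{6g}\ge 0 .
\end{equation*}
As is customary for non-hydrostatic models (cf.~\cite{FPPS2018}), we regard the vertical velocity $w=Dh=-hu_{x}$ and the pressure $q=p/h$ as additional unknowns. For smooth solutions with $h>0$, the system \eqref{eq:Main} is equivalent to
\begin{subequations}\label{eqs:Euler}
\begin{align}
  h_{t}+(hu)_{x} &= 0, \label{eq:Ea}\\
  (hu)_{t}+(hu^{2}+hq)_{x} &= 0, \label{eq:Eb}\\
  (h^{2})_{t}+(h^{2}u)_{x} &= hw, \label{eq:Ec}\\
  (hw)_{t}+(huw)_{x} &= q-h-\beta h^{2}. \label{eq:Ed}
\end{align}
\end{subequations}
The energy per unit mass is $\frac12(u^{2}+w^{2})+\Phi(h)$, where $\Phi(h):=h+\frac{\beta}{2}h^{2}$.

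\subsection{Weak solutions}

We say that the data $(h_{0},u_{0})$ are \emph{admissible} if
\begin{enumerate}
  \item $h_{0}\ge0$ is a bounded Borel function on $\RR$ which does not vanish almost everywhere, and $u_{0}$ is bounded and Lipschitz;
  \item $h_{0}$ and a bounded Borel representative of $u_{0}'$ are continuous at almost every point.
\end{enumerate}
From now on such data are fixed, and we set
\begin{equation*}
  w_{0}:=-h_{0}u_{0}', \qquad N:=1+\sup h_{0}+\sup\abs{u_{0}}+\sup\abs{u_{0}'} .
\end{equation*}

\begin{definition}\label{def:weak}
A \emph{global weak solution} consists of Borel functions $h\ge0$, $u$, $w$ and a non-negative Radon measure $q$ on $[0,\infty)\times\RR$ such that
\begin{enumerate}
  \item the map $t\mapsto h(t,\cdot)$ is continuous in the sense of distributions, and $h(1+h^{2}+u^{2}+w^{2})\in L^{\infty}_{\loc}([0,\infty),L^{1}_{\loc}(\RR))$;
  \item $q$ is absolutely continuous with respect to $\lambda(dt)\,dx$, for some Radon measure $\lambda$ with $\lambda(\{0\})=0$, and $hq$ is a Radon measure;
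  \item the equations \eqref{eqs:Euler} hold against all test functions in $C^{\infty}_{c}([0,\infty)\times\RR)$, with the initial values $h_{0}$, $h_{0}u_{0}$, $h_{0}^{2}$ and $h_{0}w_{0}$.
\end{enumerate}
\end{definition}

Since $h(t,\cdot)$ is determined for every $t$, the product $hq$ is unambiguous. The pressure is a function of $x$, but it is allowed to be impulsive in time, as one expects when two bodies of water collide.

\section{Lagrangian reformulation}
\label{sec:lagrangian}

We label the particles by their mass coordinate. Let $m(x):=\int_{0}^{x}h_{0}$, let $I$ be the interior of the interval $m(\RR)$, and for $\xi\in I$ put
\begin{equation*}
  X_{0}(\xi):=\inf\{x : m(x)>\xi\}, \qquad (H_{0},U_{0},W_{0}):=(h_{0},u_{0},w_{0})\circ X_{0}.
\end{equation*}
The image of $d\xi$ under $X_{0}$ is $h_{0}\,dx$. Consider first a smooth solution with positive depth. Let $X(t,\xi)$ be the particle path starting from $X_{0}(\xi)$, and let $H,U,W,P$ be the values of $h,u,w,p$ along it. Then $U=X_{t}$, $W=H_{t}$ and
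\begin{equation}\label{eq:Lagrange}
  X_{\xi}=\frac{1}{H}, \qquad X_{tt}+P_{\xi}=0, \qquad H_{tt}=\frac{P}{H^{2}}-1-\beta H .
\end{equation}
This is the motion of a point $(X,H)$ in the potential $\int\Phi(H)\,d\xi$ under the constraint $X_{\xi}=1/H$, with $P$ as the Lagrange multiplier. The variational structure goes back to Miles and Salmon~\cite{MS1985}. Differentiating the constraint twice in time gives the known elliptic equation for the pressure (cf.~\cite{GNST2020}),
\begin{equation}\label{eq:elliptic}
  -P_{\xi\xi}+\frac{P}{H^{4}}=\frac{2W^{2}}{H^{3}}+\frac{1+\beta H}{H^{2}},
\end{equation}
whose right-hand side is positive. The \emph{impulse}
\begin{equation*}
  \Pi(t,\xi):=\int_{0}^{t}P(s,\xi)\,ds
\end{equation*}
is therefore non-decreasing in time. It will be our main unknown. Integrals with respect to $d\Pi$ are Riemann--Stieltjes integrals in time, at fixed $\xi$.

\begin{definition}\label{def:Lagrangian}
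A \emph{Lagrangian solution} is a triple $(X,H,\Pi)$ of Borel functions on $[0,\infty)\times I$ with the following properties on every interval $[0,T]$.
\begin{enumerate}
  \item $\Pi$ is bounded and non-decreasing in $t$, $\Pi(0,\cdot)=0$, and $\Pi(t,\cdot)$ is bounded in $H^{1}_{\loc}(I)$. Moreover,
  \begin{equation}\label{eq:XU}
    X=X_{0}+\int_{0}^{t}U\,ds, \qquad U:=U_{0}-\Pi_{\xi}.
  \end{equation}
  \item For almost every $\xi$, the function $H(\cdot,\xi)$ is a positive continuous solution of
  \begin{equation}\label{eq:ODE}
    H=H_{0}+\int_{0}^{t}W\,ds, \qquad
    W:=W_{0}+\int_{0}^{t}\frac{d\Pi}{H^{2}}-\int_{0}^{t}(1+\beta H)\,ds .
  \end{equation}
  \item For every $t$, the distribution $X_{\xi}(t,\cdot)$ is a non-negative measure whose absolutely continuous part is $d\xi/H$.
\end{enumerate}
\end{definition}

As in gas dynamics~\cite{Wag1987}, the singular part of $X_{\xi}$ represents the dry zones.

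\section{Well-posedness and regularisation}
\label{sec:well-posedness}

Let $\tau$ and $f$ be smooth functions on an open interval $\mathcal{O}$, with $\tau>0$, $\tau'<0$, $\tau''\ge0$ and $f\ge0$. We consider, for $\xi\in\RR$, the system
\begin{equation}\label{eq:general}
  \left\{
    \begin{aligned}
      & Y_{t}=W, \qquad W_{t}=\abs{\tau'(Y)}P-f(Y), \\
      & -P_{\xi\xi}+\tau'(Y)^{2}P=\tau''(Y)W^{2}+\abs{\tau'(Y)}f(Y).
    \end{aligned}
  \right.
\end{equation}
The equations \eqref{eq:Lagrange}--\eqref{eq:elliptic} correspond to $Y=H$ and
\begin{equation}\label{eq:true}
  \tau(y)=1/y, \qquad f(y)=1+\beta y, \qquad \mathcal{O}=(0,\infty).
\end{equation}
In the manner of Ebin and Marsden~\cite{EM1970} (see \cite{Inc2021} for the SGN equations), we treat \eqref{eq:general} as an ordinary differential equation. We work in the Banach space $\BB$ of bounded Borel functions on $\RR$, with the supremum norm.

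\begin{lemma}\label{lem:local}
Let $Y(0),W(0)\in\BB$, and suppose that $Y(0)$ takes its values in a compact subset of $\mathcal{O}$. Then \eqref{eq:general} has a unique maximal solution
\begin{equation*}
  (Y,W,P)\in C^{\infty}\big([0,T^{*}),\BB\times\BB\times W^{2,\infty}(\RR)\big),
\end{equation*}
with $Y(t)$ taking values in a compact subset of $\mathcal{O}$ for each $t$, and $P\ge0$. If $T^{*}<\infty$, the values of $(Y,W)$ do not remain in a compact subset of $\mathcal{O}\times\RR$.
\end{lemma}

\begin{proof}
If $V,S\in\BB$ and $\inf V>0$, the equation $-P_{\xi\xi}+VP=S$ has a unique solution in $W^{2,\infty}(\RR)$, and the maximum principle gives
\begin{equation}\label{eq:max}
  \inf (S/V)\le P\le\sup (S/V).
\end{equation}
The solution depends smoothly on $(V,S)$, because the inversion of operators is smooth. Hence the first line of \eqref{eq:general} defines a smooth vector field on an open subset of $\BB\times\BB$. It is bounded and Lipschitz on the functions with values in a given compact rectangle of $\mathcal{O}\times\RR$, and the Cauchy--Lipschitz theorem applies.
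\end{proof}

If $\inf h_{0}>0$, we call the solution given by the choice \eqref{eq:true} and the data $(H_{0},W_{0})$ the \emph{strong solution}. It agrees with any classical solution of \eqref{eq:Main} for which $h$, $1/h$, $u$, $u_{x}$ and $p$ are bounded.

We now remove the singularity at $Y=0$. Fix a smooth, convex, non-decreasing function $\sigma$ with $\sigma(y)=1/2$ for $y\le0$ and $\sigma(y)=y$ for $y\ge1$. For $n\ge1$ and $y\in\RR$, set
\begin{equation*}
  \sigma_{n}(y):=\frac{\sigma(ny)}{n}, \quad
  \tau_{n}(y):=\exp\left(-\int_{1}^{y}\frac{dz}{\sigma_{n}(z)}\right), \quad
  \Phi_{n}:=\Phi\circ\sigma_{n}, \quad f_{n}:=\Phi_{n}' .
\end{equation*}
For $y\ge1/n$ the pair $(\tau_{n},f_{n})$ is given by \eqref{eq:true}. We have $\tau_{n}'=-\tau_{n}/\sigma_{n}$ and $\tau_{n}''>0$. Since $y\le\sigma_{n}(y)\le\max(y,1)$, we also have
\begin{equation}\label{eq:tau}
\begin{gathered}
  0\le f_{n}(y)\le 1+\beta(1+y_{+}), \qquad \tau_{n}(y)\le 1/y \quad\text{for } y>0, \\
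  1\le\tau_{n}(y)\le\abs{\tau_{n}'(y)} \quad\text{for } y\le1 .
\end{gathered}
\end{equation}

Replace $h_{0}$ by $\max(h_{0},1/n)$, keep $u_{0}$, and let $X_{0}^{n},H_{0}^{n},U_{0}^{n},W_{0}^{n}$ be the corresponding Lagrangian data, which are defined for all $\xi\in\RR$. The \emph{regularised solution} $(Y_{n},W_{n},P_{n})$ is the solution of \eqref{eq:general} with $(\tau,f)=(\tau_{n},f_{n})$, $\mathcal{O}=\RR$ and the data $(H_{0}^{n},W_{0}^{n})$. Let $\Pi_{n}$ be its impulse, and define $U_{n}$ and $X_{n}$ as in \eqref{eq:XU}.

Dropping the index $n$, we see from \eqref{eq:general} that $\tau(Y)_{tt}=-P_{\xi\xi}=X_{\xi tt}$. The functions $\tau(Y)$ and $X_{\xi}$ agree at $t=0$, and so do their time derivatives. Therefore
\begin{equation}\label{eq:relations}
  X_{\xi}=\tau(Y), \qquad U_{\xi}=\tau'(Y)W, \qquad U_{t}+P_{\xi}=0,
\end{equation}
and it follows that
\begin{equation}\label{eq:energy}
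  e_{t}+(PU)_{\xi}=0, \qquad e:=\tfrac12(U^{2}+W^{2})+\Phi_{n}(Y)\ge0 .
\end{equation}

\section{A priori estimates}
\label{sec:estimates}

In this section we consider a regularised solution and omit the index $n$. We fix $T>0$, and $t\le T$ denotes a time in the interval of existence. The constants $C$, $C_{j}$ depend only on $T$, $N$ and $\beta$. We begin with the motion of a single particle.

\begin{lemma}\label{lem:particle}
Let $A(t,\xi):=1+\abs{W(t,\xi)}+\int_{0}^{t}\abs{W(s,\xi)}ds$. For every $\xi$,
\begin{equation*}
  \sup_{[0,t]}\big(\abs{Y}+\abs{W}\big)+\int_{0}^{t}\abs{\tau'(Y)}P\,ds\le CA,
\end{equation*}
and
\begin{equation*}
  \Pi\le CA^{3}, \qquad \int_{0}^{t}P\abs{\tau'(Y)W}\,ds\le CA^{2}, \qquad \int_{0}^{t}\tau(Y)P\,ds\le\Pi+CA .
\end{equation*}
\end{lemma}

\begin{proof}
Clearly $\abs{Y}\le CA$ on $[0,t]$, so that $f(Y)\le CA$ and
\begin{equation*}
  \int_{0}^{t}\abs{\tau'(Y)}P\,ds=W(t)-W_{0}+\int_{0}^{t}f(Y)\,ds\le CA .
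\end{equation*}
Since $P\ge0$, this bounds the total variation of $W$ on $[0,t]$. The remaining estimates follow, because \eqref{eq:tau} gives $1/\abs{\tau'(y)}\le\max(y,1)^{2}$ and $\tau\le1+\abs{\tau'}$.
\end{proof}

To localise \eqref{eq:energy} we must estimate the flux $PU$. This cannot be done directly, since $P$ is controlled only in $L^{1}$ in time and $U$ is not known to be bounded. The next lemma gets around the difficulty.

\begin{lemma}\label{lem:flux}
For all $a<b$ we have
\begin{multline*}
  \int_{0}^{t}(P\abs{U})(s,a)\,ds\le\frac{\Pi(t,a)\,\Pi(t,b)}{b-a}
  +\frac12\int_{a}^{b}\big(U(t,\xi)^{2}+U_{0}(\xi)^{2}\big)\,d\xi \\
  +\int_{0}^{t}\!\!\int_{a}^{b}P\abs{U_{\xi}}\,d\xi\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
The function $\Theta:=\Pi-\int_{a}^{\xi}U_{0}$ satisfies $\Theta_{t}=P$ and $\Theta_{\xi}=-U$. Choose $\chi\in C_{c}^{\infty}(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\Pi(t,a)]$, and put
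\begin{align*}
  \eta&:=\int_{0}^{U}(U-v)\sgn(v)\,\chi\big(\Theta+v(\xi-a)\big)\,dv, \\
  \psi&:=\int_{0}^{U}\sgn(v)\,\chi\big(\Theta+v(\xi-a)\big)\,dv .
\end{align*}
Let $\tilde\eta$ be defined like $\eta$, with $\chi'$ in place of $\chi$. Then, almost everywhere,
\begin{equation*}
  \eta_{t}=\psi U_{t}+P\tilde\eta, \qquad
  \psi_{\xi}=\sgn(U)\,\chi\big(\Theta+U(\xi-a)\big)U_{\xi}-\tilde\eta .
\end{equation*}
The terms in $\tilde\eta$ cancel in $\eta_{t}+(P\psi)_{\xi}$, and $U_{t}+P_{\xi}=0$ leaves the balance law
\begin{equation*}
  \eta_{t}+(P\psi)_{\xi}=\sgn(U)\,\chi\big(\Theta+U(\xi-a)\big)\,PU_{\xi}.
\end{equation*}
We integrate it over $[0,t]\times[a,b]$. We have $\abs{\eta}\le U^{2}/2$ everywhere, $\psi=\abs{U}$ on the side $\xi=a$, and $\abs{\psi}\le(b-a)^{-1}\int\chi$ on the side $\xi=b$. It remains to let $\int\chi$ decrease to $\Pi(t,a)$.
\end{proof}

\begin{proposition}\label{prop:local-energy}
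For every $a\in\RR$,
\begin{equation*}
  \int_{a}^{a+1}\big(e+A^{2}\big)(t,\xi)\,d\xi+\Pi(t,a)+\int_{0}^{t}(P\abs{U})(s,a)\,ds\le C .
\end{equation*}
\end{proposition}

\begin{proof}
Let $L$ be a multiple of $3$, to be chosen below, and set
\begin{equation*}
  M(t):=\sup_{s\le t}\,\sup_{a\in\RR}\,\frac1L\int_{a}^{a+L}\big(1+e(s,\xi)\big)\,d\xi .
\end{equation*}
This function is finite and continuous. Initially $1+e\le M_{0}$, where $M_{0}$ depends only on $N$ and $\beta$. Until $L$ is chosen, the constants do not depend on it.

Fix $t$ and write $M=M(t)$. The mean of $B:=A(t,\cdot)^{2}+U(t,\cdot)^{2}+U_{0}^{2}$ over any interval of length $L$ is at most $CM$. Such an interval therefore contains an interval $[c,c+3]$ on which $\int B\le CM$. We can then find $a\in[c,c+1]$ and $b\in[c+2,c+3]$ with $B(a),B(b)\le CM$. By Lemmas~\ref{lem:particle} and~\ref{lem:flux}, every interval of length $L$ thus contains a point $a$ such that
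\begin{equation}\label{eq:good-point}
  \Pi(t,a)\le CM^{3/2}, \qquad \int_{0}^{t}(P\abs{U})(s,a)\,ds\le CM^{3}.
\end{equation}
Given an interval of length $L$, we pick such a point in each of the two adjacent intervals of length $L$, and integrate \eqref{eq:energy} between these two points. The same can be done at all earlier times, so
\begin{equation*}
  M(t)\le 3M_{0}+\frac{C}{L}M(t)^{3}.
\end{equation*}
We choose $L>64\,CM_{0}^{2}$. Then $M(t)$ cannot take the value $4M_{0}$, and hence $M(t)<4M_{0}$ by continuity.

This bounds the integrals of $e$ and $A^{2}$. The bound on $\Pi$ at every point follows from \eqref{eq:good-point} and $\Pi_{\xi}=U_{0}-U$. The bound on the flux then follows from Lemma~\ref{lem:flux} with $b=a+1$.
\end{proof}

We will also use the fact that the pressure can only lift a particle. Suppose that $0\le d=t-t_{0}\le(1+\beta)^{-1/2}$, and set
\begin{equation*}
  K:=1+\abs{Y(t_{0})}+\abs{W(t_{0})}, \qquad R:=\int_{t_{0}}^{t}(t-s)\abs{\tau'(Y)}P\,ds\ge0 .
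\end{equation*}
Since $f\ge0$, we have $1+Y_{+}\le K+R$ on $[t_{0},t]$. Thus $f(Y)\le1+\beta(K+R)$ there, and integrating the equation for $Y$ twice gives
\begin{equation}\label{eq:lift}
  Y(t)\ge Y(t_{0})+d\,W(t_{0})-\tfrac12(1+\beta)Kd^{2}+\tfrac12R .
\end{equation}

\begin{corollary}\label{cor:global-regularised}
The regularised solutions exist for all $t\ge0$. If $\inf h_{0}>0$, the strong solution can cease to exist in finite time only if its depth fails to stay bounded away from zero.
\end{corollary}

\begin{proof}
Suppose that a regularised solution has $T^{*}<\infty$. By \eqref{eq:lift}, $Y$ is bounded from below up to $T^{*}$, so $\abs{\tau'(Y)}$ is bounded. The impulse is bounded by Proposition~\ref{prop:local-energy}. Gronwall's lemma then bounds $Y$ and $W$, which contradicts Lemma~\ref{lem:local}. For the second assertion, note that a strong solution with $H\ge c>0$ coincides with the regularised solution for $n>1/c$.
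\end{proof}

The next estimate prevents concentration of the momentum flux. The use of the density $U\abs{U}$ for this purpose is borrowed from Lions, Perthame and Tadmor~\cite{LPT1994}.

\begin{lemma}\label{lem:cubic}
For every $a\in\RR$,
\begin{equation*}
  \int_{0}^{T}\!\!\int_{a}^{a+1}\frac{\abs{U}^{3}}{1+X^{2}}\,d\xi\,dt\le C .
\end{equation*}
\end{lemma}

\begin{proof}
With $\theta:=\arctan X$, the relations \eqref{eq:relations} give
\begin{equation*}
  \big(\theta U\abs{U}\big)_{t}+2\big(\theta P\abs{U}\big)_{\xi}
  =\frac{\abs{U}^{3}+2\tau(Y)P\abs{U}}{1+X^{2}}+2\theta\sgn(U)PU_{\xi}.
\end{equation*}
We integrate, and apply Lemma~\ref{lem:particle} and Proposition~\ref{prop:local-energy}.
\end{proof}

Our last estimate rules out an impulse at the initial time.

\begin{lemma}\label{lem:initial}
We have $\Pi(t,\xi)\le Ct$ for all $t\le T$ and $\xi\in\RR$.
\end{lemma}

\begin{proof}
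By Proposition~\ref{prop:local-energy}, only small times need to be considered. Fix $0<t\le\min\big(1/(2N),(1+\beta)^{-1/2}\big)$ and let $Q(\xi):=\int_{0}^{t}\Pi(s,\xi)\,ds$. Then $Q\in W^{2,\infty}(\RR)$ and $Q_{\xi}=X_{0}+tU_{0}-X$. Hence
\begin{equation*}
  Q_{\xi\xi}=\frac{1}{H_{*}}-\tau(Y(t)), \qquad H_{*}:=\frac{H_{0}}{1+t\,u_{0}'(X_{0})}\in(0,2N].
\end{equation*}
Since $H_{*}\le H_{0}+tW_{0}+2N^{3}t^{2}$, the inequality \eqref{eq:lift} with $t_{0}=0$ gives $Y(t)\ge H_{*}-C_{1}t^{2}+R/2$.

At a point where $R\le(2C_{1}+2)t^{2}$, we have $Y\le C$ on $[0,t]$, and so $Q\le CR\le C_{2}t^{2}$. At the other points $Y(t)\ge H_{*}+t^{2}$, and \eqref{eq:tau} gives $Q_{\xi\xi}\ge t^{2}/(2N+1)^{2}$. Thus $Q$ is uniformly convex on each component of the open set $\{Q>C_{2}t^{2}\}$. Convexity excludes bounded components, and the boundedness of $Q$ excludes unbounded ones. Therefore $Q\le C_{2}t^{2}$, and $\Pi(t/2,\cdot)\le2Q/t\le2C_{2}t$.
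\end{proof}

\section{Global solutions}
\label{sec:global-solutions}

We restore the index $n$ and let $n\to\infty$.

\subsection{The limit impulse}

By Proposition~\ref{prop:local-energy}, the functions $\Pi_{n}$ are uniformly bounded on each strip $[0,T]\times\RR$, and uniformly H\"older continuous in $\xi$ with exponent $1/2$. They are monotone in $t$. We apply Helly's selection theorem at each rational $\xi$ and extract a diagonal subsequence, which is fixed from now on. We obtain a function $\Pi$ such that
\begin{equation}\label{eq:Pi-limit}
  \Pi_{n}(t,\xi_{n})\to\Pi(t,\xi) \qquad\text{for every } t\ge0, \text{ whenever } \xi_{n}\to\xi .
\end{equation}

Call $\xi\in I$ a \emph{continuity label} if $X_{0}$ is continuous at $\xi$, the functions $h_{0}$ and $u_{0}'$ are continuous at $X_{0}(\xi)$, and $H_{0}(\xi)>0$. Almost every $\xi\in I$ is such a label, since the image of $d\xi$ under $X_{0}$ is $h_{0}\,dx$. The mass coordinates of the regularised data converge to $m$ locally uniformly. Hence, at a continuity label,
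\begin{equation}\label{eq:data-limit}
  (X_{0}^{n},H_{0}^{n},U_{0}^{n},W_{0}^{n})(\xi_{n})\to(X_{0},H_{0},U_{0},W_{0})(\xi) \qquad\text{whenever } \xi_{n}\to\xi .
\end{equation}
Define $U$ and $X$ by \eqref{eq:XU}. For every $t$, the functions $U_{n}(t,\cdot)$ and $X_{n}(t,\cdot)$ converge to $U(t,\cdot)$ and $X(t,\cdot)$ weakly in $L^{2}_{\loc}(I)$.

The function $X_{n}(t,\cdot)$ is increasing, and $X_{n}-X_{0}^{n}$ is bounded in $L^{2}$ on unit intervals. Averaging over $[\xi-r,\xi]$ and $[\xi,\xi+r]$, we find
\begin{equation}\label{eq:displacement}
  X_{0}^{n}(\xi-r)-\frac{C}{\sqrt r}\le X_{n}(t,\xi)\le X_{0}^{n}(\xi+r)+\frac{C}{\sqrt r}, \qquad 0<r\le1,\ t\le T .
\end{equation}
The functions $X_{0}^{n}$ are uniformly bounded on compact subsets of $I$, and $\abs{X_{0}^{n}(\xi)}\ge\abs{\xi}/N$. Moreover, $\abs{X_{0}^{n}(\xi)}\to\infty$ if $\xi\notin\overline{I}$.

\subsection{The wet region}

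\begin{lemma}\label{lem:no-contact}
Let $T>0$. For almost every $\xi\in I$, the equation \eqref{eq:ODE} has a positive solution on $[0,T]$.
\end{lemma}

\begin{proof}
Let $[a,b]\subset I$. By \eqref{eq:relations} and \eqref{eq:displacement}, the integrals
\begin{equation*}
  \int_{a}^{b}\!\!\int_{0}^{T}\tau_{n}(Y_{n})\,dt\,d\xi=\int_{0}^{T}\big(X_{n}(t,b)-X_{n}(t,a)\big)\,dt
\end{equation*}
are bounded uniformly in $n$. By Proposition~\ref{prop:local-energy} and Fatou's lemma, almost every $\xi\in[a,b]$ is a continuity label at which
\begin{equation*}
  \liminf_{n\to\infty}\left(A_{n}(T,\xi)+\int_{0}^{T}\tau_{n}(Y_{n}(t,\xi))\,dt\right)<\infty .
\end{equation*}
Fix such a label and a subsequence which realises this lower limit. By Lemma~\ref{lem:particle}, we may assume that $Y_{n}(\cdot,\xi)$ converges uniformly to a Lipschitz function $H$, with $H(0)=H_{0}(\xi)>0$. Since $\tau_{n}(y)\ge\min(n,1/y_{+})$, Fatou's lemma gives
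\begin{equation*}
  \int_{0}^{T}\frac{dt}{H_{+}}<\infty .
\end{equation*}
The reciprocal of a Lipschitz function is not integrable near a zero, even on one side. Thus $H>0$ on $[0,T]$. The regularisation is then inactive along this particle for large $n$, and \eqref{eq:Pi-limit} allows us to pass to the limit in \eqref{eq:general} and obtain \eqref{eq:ODE}.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $\xi$ be a continuity label at which \eqref{eq:ODE} has a positive solution $H$ on $[0,T]$, and let $\xi_{n}\to\xi$. Then $Y_{n}(\cdot,\xi_{n})\to H$ uniformly on $[0,T]$, and $W_{n}(t,\xi_{n})\to W(t)$ for every $t\le T$.
\end{lemma}

\begin{proof}
Let $c:=\frac12\min H$ and $d_{n}(t):=\max_{s\le t}\abs{Y_{n}(s,\xi_{n})-H(s)}$. If $n>1/c$, the regularisation is inactive as long as $d_{n}\le c$. During this time the bound on $\Pi_{n}$ gives
\begin{equation*}
  \abs{W_{n}(t,\xi_{n})-W(t)}\le C(1+c^{-3})\,d_{n}(t)+r_{n}(t),
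\end{equation*}
where
\begin{equation*}
  r_{n}(t):=\abs{W_{0}^{n}(\xi_{n})-W_{0}(\xi)}+\abs{\int_{0}^{t}H^{-2}\,d\big(\Pi_{n}(\cdot,\xi_{n})-\Pi(\cdot,\xi)\big)} .
\end{equation*}
An integration by parts, together with \eqref{eq:Pi-limit} and \eqref{eq:data-limit}, shows that $r_{n}$ is uniformly bounded and tends to zero at every $t$. By Gronwall's lemma, $d_{n}$ is at most a fixed multiple of $d_{n}(0)+\int_{0}^{T}r_{n}$, which tends to zero. Hence, for large $n$, the function $d_{n}$ never reaches $c$, and both assertions follow.
\end{proof}

These two lemmas define $H$ and $W$ for all $t\ge0$ and almost every $\xi\in I$, as the limits of $Y_{n}$ and $W_{n}$. Convergence almost everywhere would not be enough for our purpose, since $\tau_{n}(Y_{n})$ could still concentrate on finely scattered sets of small measure. The freedom to choose $\xi_{n}$ in Lemma~\ref{lem:stability} excludes this.

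Let $\Reg_{T}$ be the set of those $\xi\in I$ for which there are a neighbourhood $J$ of $\xi$ and a constant $c>0$ such that
\begin{equation}\label{eq:regular}
  Y_{n}\ge c \quad\text{on } [0,T]\times J \quad\text{for all large } n .
\end{equation}

\begin{corollary}\label{cor:regular}
The set $\Reg_{T}$ is open, and $I\setminus\Reg_{T}$ has measure zero. On $[0,T]\times J$, where $J\subset\Reg_{T}$ is a compact interval, the following hold.
\begin{enumerate}
  \item The functions $H$, $1/H$, $W$ and $U$ are bounded, $X$ is Lipschitz, and
  \begin{equation*}
    X_{\xi}=1/H, \qquad U_{\xi}=-W/H^{2}.
  \end{equation*}
  Moreover, $X_{n}\to X$ uniformly and $U_{n}\to U$ pointwise.
  \item For every $\xi\in J$ we have $d\Pi(\cdot,\xi)\le C_{J}\lambda_{J}$, where $C_{J}$ is a constant and $\lambda_{J}:=dt+d\int_{J}\Pi(\cdot,\xi')\,d\xi'$.
  \item If $h_{0}$ and $u_{0}$ are smooth near $X_{0}(J)$, then $H$, $W$, $U$ and $X$ are smooth in $\xi$, and each of their $\xi$-derivatives is bounded.
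\end{enumerate}
\end{corollary}

\begin{proof}
The set is open by definition. It contains every label to which Lemma~\ref{lem:stability} applies. Indeed, otherwise we could find $\xi_{n}\to\xi$ such that $\liminf_{n}\min_{t\le T}Y_{n}(t,\xi_{n})\le0$. By Lemma~\ref{lem:no-contact}, it has full measure.

By compactness, \eqref{eq:regular} holds on $J$. The bound on $\Pi_{n}$ and Gronwall's lemma then bound $Y_{n}$ and $W_{n}$ on $[0,T]\times J$, uniformly for large $n$. By \eqref{eq:relations} and the energy bound, $U_{n}$ is uniformly bounded and uniformly Lipschitz in $\xi$, and $X_{n}$ is uniformly Lipschitz in $(t,\xi)$. This gives (1), after $H$ and $W$ have been modified on a null set of labels.

For large $n$, the pressure $P_{n}$ solves \eqref{eq:elliptic} on $J$. So $\abs{\partial_{\xi}^{2}P_{n}}\le C_{J}(1+P_{n})$ there, and the embedding $W^{2,1}(J)\subset C^{1}(J)$ gives
\begin{equation}\label{eq:P-local}
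  \norm{P_{n}(t)}_{C^{1}(J)}\le C_{J}\left(1+\int_{J}P_{n}(t,\xi)\,d\xi\right).
\end{equation}
Integrating between any two times and passing to the limit, we obtain (2).

Under the assumption in (3), the data $H_{0}^{n}$ and $W_{0}^{n}$ are bounded in every $C^{k}(J)$ for large $n$. If $P_{n}\in C([0,T],C^{k}(J))$, then $Y_{n}$ and $W_{n}$ belong to the same space, and \eqref{eq:elliptic} gives two more derivatives of $P_{n}$. Starting from $k=1$, we see that the regularised solution is smooth on $J$. The function $Z_{k}:=\partial_{\xi}^{k}Y_{n}$ satisfies
\begin{equation*}
  \partial_{t}^{2}Z_{k}+\big(2P_{n}Y_{n}^{-3}+\beta\big)Z_{k}=F_{k}.
\end{equation*}
Once \eqref{eq:elliptic} is used to eliminate the higher derivatives of $P_{n}$, the term $F_{k}$ is an affine function of $P_{n}$ and $\partial_{\xi}P_{n}$. Its coefficients are polynomials in $1/Y_{n}$ and in the $\xi$-derivatives of $Y_{n}$ and $W_{n}$ of order less than $k$. The right-hand side of \eqref{eq:P-local} is bounded in $L^{1}(0,T)$. Gronwall's lemma and induction on $k$ therefore bound $Z_{k}$ and $\partial_{t}Z_{k}$ uniformly in $n$, which proves (3).
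\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:global}
Let $\beta\ge0$ and let $(h_{0},u_{0})$ be admissible. Then there exist a Lagrangian solution $(X,H,\Pi)$ and a global weak solution $(h,u,w,q)$ of \eqref{eqs:Euler} with these data, related by $(h,u,w)(t,X)=(H,U,W)$. They have the following properties.
\begin{enumerate}
  \item The depth vanishes outside a relatively open set $\Omega\subset[0,\infty)\times\RR$. In $\Omega$, the functions $h$, $1/h$, $u$ and $u_{x}$ are locally bounded, and $w=-hu_{x}$.
  \item For every $T$, the paths of all the particles outside a closed null subset of $I$ stay in $\Omega$ up to time $T$.
  \item If the data are smooth near the starting point of such a path, then near this path $h$, $u$ and $w$ are smooth in $x$, with locally bounded $x$-derivatives of all orders.
  \item For $t\le T$ and $a\in I$,
  \begin{equation*}
    \Pi(t,a)+\int_{I\cap[a-1,a+1]}\big(H^{2}+U^{2}+W^{2}\big)(t,\xi)\,d\xi\le C(T,N,\beta).
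  \end{equation*}
  \item If $\inf h_{0}>0$, the solution coincides with the strong solution as long as the latter exists.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $(X,H,\Pi)$ constructed above has the first two properties in Definition~\ref{def:Lagrangian}. It has the third because $X(t,\cdot)$ is non-decreasing and $X_{\xi}=1/H$ on an open set of full measure. Lemma~\ref{lem:particle} gives, for almost every $\xi\in I$,
\begin{equation}\label{eq:dominated}
  \sup_{[0,T]}\big(H+\abs{W}\big)+\int_{0}^{T}\frac{d\Pi}{H^{2}}\le C\liminf_{n\to\infty}A_{n}(T,\xi).
\end{equation}
By Proposition~\ref{prop:local-energy}, the right-hand side is bounded in $L^{2}$ on unit intervals, and (4) follows.

We now return to Eulerian variables. Consider the map $(t,\xi)\mapsto(t,X(t,\xi))$ on $\bigcup_{T>0}[0,T)\times\Reg_{T}$. It is locally bi-Lipschitz by Corollary~\ref{cor:regular}, and it is injective because $X(t,\cdot)$ is monotone. Let $\Omega$ be its image. We define $(h,u,w)$ by $(h,u,w)(t,X)=(H,U,W)$ in $\Omega$, and by zero elsewhere. Then (1), (2) and (3) follow from Corollary~\ref{cor:regular}, with $I\setminus\Reg_{T+1}$ as the exceptional set. For every $t$, the image of $d\xi$ under $X(t,\cdot)$ is $h(t,x)\,dx$. We define the measure $q$ by
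\begin{equation*}
  \int\varphi\,dq:=\int_{I}\int_{0}^{\infty}\varphi(t,X)\,\frac{d\Pi}{H^{2}}\,d\xi,
\end{equation*}
so that $\int\varphi h\,dq$ is given by the same formula with $H$ in place of $H^{2}$.

Fix $\varphi\in C_{c}^{\infty}([0,T)\times\RR)$. By \eqref{eq:displacement}, the labels whose paths meet the support of $\varphi$ lie in a bounded interval $J_{\varphi}$ which is independent of $n$. Moreover, the path of a label $\xi\notin\overline{I}$ does not meet this support when $n$ is large. In view of (4) and \eqref{eq:dominated}, the first condition in Definition~\ref{def:weak} holds, and $q$ and $hq$ are Radon measures. For $\lambda$ we take a convergent weighted sum of countably many of the measures $\lambda_{J}$ in Corollary~\ref{cor:regular}. It has no mass at $t=0$, by Lemma~\ref{lem:initial}.

Let $F$ be one of the functions $1$, $H$, $W$. For almost every $\xi\in I$, the function $\varphi(t,X(t,\xi))$ is Lipschitz in $t$ and $F$ has bounded variation in $t$. Hence
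\begin{equation*}
  \int_{0}^{T}F\,(\varphi_{t}+U\varphi_{x})(t,X)\,dt+\int_{0}^{T}\varphi(t,X)\,dF+F(0)\,\varphi(0,X_{0})=0 .
\end{equation*}
We insert \eqref{eq:ODE} and integrate over $I$, as \eqref{eq:dominated} permits. The three choices of $F$ give \eqref{eq:Ea}, \eqref{eq:Ec} and \eqref{eq:Ed}.

It remains to prove \eqref{eq:Eb}, which includes the statement that no pressure is transmitted across a dry zone. Multiplying $\partial_{t}U_{n}+\partial_{\xi}P_{n}=0$ by $\varphi(t,X_{n})$ gives
\begin{multline}\label{eq:momentum-n}
  \int_{J_{\varphi}}\!\int_{0}^{T}\Big(U_{n}\varphi_{t}(t,X_{n})+\big(U_{n}^{2}+\tau_{n}(Y_{n})P_{n}\big)\varphi_{x}(t,X_{n})\Big)\,dt\,d\xi \\
  +\int_{J_{\varphi}}U_{0}^{n}\,\varphi(0,X_{0}^{n})\,d\xi=0 .
\end{multline}
The terms without $P_{n}$ converge almost everywhere, with limit zero for $\xi\notin\overline{I}$. They are bounded in $L^{3/2}$ by Lemma~\ref{lem:cubic}, so their integrals converge. For the pressure term, let
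\begin{equation*}
  \Gamma_{n}(\xi):=\int_{0}^{T}\varphi_{x}(t,X_{n})\,\tau_{n}(Y_{n})\,d\Pi_{n}.
\end{equation*}
For almost every $\xi\in I$ the integrand converges uniformly in $t$, so \eqref{eq:Pi-limit} gives $\Gamma_{n}\to\int_{0}^{T}\varphi_{x}(t,X)H^{-1}d\Pi$. Outside $\overline{I}$ we have $\Gamma_{n}\to0$. By Lemma~\ref{lem:particle} and Proposition~\ref{prop:local-energy},
\begin{equation*}
  \abs{\Gamma_{n}}\le\norm{\varphi_{x}}_{\infty}\big(\Pi_{n}+CA_{n}\big)(T,\cdot)
\end{equation*}
is bounded in $L^{2}(J_{\varphi})$. Therefore $\int\Gamma_{n}\,d\xi\to\int\varphi_{x}h\,dq$, and the limit of \eqref{eq:momentum-n} is \eqref{eq:Eb}.

Finally, on a compact subinterval of its lifespan, the strong solution coincides with the regularised solution for all large $n$. This proves (5).
\end{proof}

\section{Energy and weak--strong uniqueness}
\label{sec:uniqueness}

In this section the data are periodic, with mass $\mu$ per period. Then $I=\RR$. We call a Lagrangian solution \emph{periodic} if $H$ and $\Pi$ have period $\mu$ in $\xi$, and we define its energy by
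\begin{equation*}
  E(t):=\int_{0}^{\mu}\Big(\tfrac12(U^{2}+W^{2})+\Phi(H)\Big)\,d\xi .
\end{equation*}

\begin{proposition}\label{prop:energy}
The solution constructed in Theorem~\ref{thm:global} is periodic, and $E(t)\le E(0)$ for all $t\ge0$. If $\beta=0$, then $E$ is non-increasing.
\end{proposition}

\begin{proof}
By uniqueness, the regularised solutions are periodic in $\xi$, with periods $\mu_{n}\downarrow\mu$. By \eqref{eq:energy} they conserve their energy, which tends to $E(0)$. The first assertion follows from \eqref{eq:Pi-limit} and Fatou's lemma.

Let $\beta=0$ and $s<t\le T$. Since $f_{n}\le1$, we have $W_{n}\ge-C$. The identity $P_{n}\partial_{\xi}U_{n}=-W_{n}\big(\partial_{t}W_{n}+f_{n}(Y_{n})\big)$, in which the last factor is non-negative, then gives
\begin{equation}\label{eq:one-sided}
  \int_{0}^{T}\big(P_{n}\partial_{\xi}U_{n}\big)_{+}\,dt=\int_{0}^{T}(W_{n})_{-}\big(\partial_{t}W_{n}+f_{n}(Y_{n})\big)\,dt\le C .
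\end{equation}
Let $K\subset\Reg_{T}\cap(0,\mu)$ be compact and $D_{n}:=[0,\mu_{n}]\setminus K$. Choose $k\ge N$ such that $\abs{U_{n}}\le k$ on $[0,T]\times K$ for large $n$. We have
\begin{equation*}
  \frac{d}{dt}\int_{0}^{\mu_{n}}\tfrac12\big(\abs{U_{n}}-k\big)_{+}^{2}\,d\xi
  =\int_{\{\abs{U_{n}}>k\}}P_{n}\partial_{\xi}U_{n}\,d\xi
  \le\int_{D_{n}}\big(P_{n}\partial_{\xi}U_{n}\big)_{+}\,d\xi,
\end{equation*}
so $\int(\abs{U_{n}}-k)_{+}^{2}\,d\xi\le C\abs{D_{n}}$. Since $\abs{K}$ can be taken arbitrarily close to $\mu$, the functions $U_{n}(s,\cdot)^{2}$ are uniformly integrable.

The time derivative of $\frac12W_{n}^{2}+\Phi_{n}(Y_{n})$ is $-P_{n}\partial_{\xi}U_{n}$. By \eqref{eq:one-sided}, this quantity decreases by at most $C$ between the times $s$ and $t$. Conservation of the total energy therefore implies
\begin{equation*}
  \int_{K}e_{n}(t)\,d\xi\le\int_{K}e_{n}(s)\,d\xi+\frac12\int_{D_{n}}U_{n}(s)^{2}\,d\xi+C\abs{D_{n}} .
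\end{equation*}
The integrals over $K$ converge by dominated convergence. Letting $n\to\infty$ and then $\abs{K}\to\mu$, we get $E(t)\le E(s)$.
\end{proof}

Definition~\ref{def:Lagrangian} does not by itself forbid the spontaneous opening of a dry zone. The energy inequality does so, as long as the strong solution exists. We show this by the relative energy method~\cite{Daf1979}.

\begin{theorem}\label{thm:weak-strong}
Suppose that the data are periodic and that $\inf h_{0}>0$. Then every periodic Lagrangian solution with $E(t)\le E(0)$ for almost every $t$ coincides with the strong solution as long as the latter exists.
\end{theorem}

\begin{proof}
We mark the strong solution with bars and fix $T$ within its lifespan, so that $\bar H\ge2c>0$ on $[0,T]$. By \eqref{eq:max}, $\bar P\ge4c^{2}$. Let $t_{1}\le T$ be the largest time such that $H\ge c$ on $[0,t_{1}]$ for almost every $\xi$. Since $\Pi$ is bounded, so are $H$ and $W$ on this interval. In this proof the constants may depend on both solutions, and integrals in $\xi$ are over one period. Put
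\begin{equation*}
  \delta:=H-\bar H, \qquad \pi:=\Pi-\bar\Pi, \qquad G:=X_{\xi}-\frac{d\xi}{H}\ge0,
\end{equation*}
and $\mathcal{E}:=\frac12\int\big((U-\bar U)^{2}+\delta_{t}^{2}\big)\,d\xi$, where $\delta_{t}=W-\bar W$.

The strong solution conserves its energy, $U-\bar U=-\pi_{\xi}$, and $\bar U_{\xi}=-\bar W/\bar H^{2}$. Hence, for almost every $t\le t_{1}$,
\begin{equation}\label{eq:relative}
  \mathcal{E}\le\int\Big(\frac{\pi\bar W}{\bar H^{2}}-\delta_{t}\bar W-\Phi(H)+\Phi(\bar H)\Big)\,d\xi .
\end{equation}
We express the right-hand side as an integral in time. From \eqref{eq:ODE},
\begin{equation}\label{eq:delta}
  d\delta_{t}=\frac{d\pi}{H^{2}}+\Big(\bar P\big(H^{-2}-\bar H^{-2}\big)-\beta\delta\Big)\,dt .
\end{equation}
We also have $(\bar W/\bar H^{2})_{t}=\bar P_{\xi\xi}$. Since $(X-\bar X)_{\xi}=G+(H^{-1}-\bar H^{-1})\,d\xi$, integrations by parts give
\begin{align*}
  \int_{0}^{t}\!\!\int\pi\bar P_{\xi\xi}\,d\xi\,ds
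  &=\int_{0}^{t}\!\!\int(U-\bar U)\bar P_{\xi}\,d\xi\,ds \\
  &=-\langle G,\bar P\rangle(t)+\int_{0}^{t}\langle G,\bar P_{t}\rangle\,ds
  +\int_{0}^{t}\!\!\int\bar P\Big(\frac{W}{H^{2}}-\frac{\bar W}{\bar H^{2}}\Big)\,d\xi\,ds .
\end{align*}
We insert these relations and $\bar W_{t}=\bar P/\bar H^{2}-1-\beta\bar H$ into \eqref{eq:relative}. With $\kappa:=\bar W(H^{2}/\bar H^{2}-1)$, the result is
\begin{multline*}
  \mathcal{E}+\langle G,\bar P\rangle\le\int_{0}^{t}\langle G,\bar P_{t}\rangle\,ds
  +\int\!\!\int_{0}^{t}\kappa\,\frac{d\pi}{H^{2}}\,d\xi \\
  +\int_{0}^{t}\!\!\int\delta_{t}\Big(\bar P\big(H^{-2}-\bar H^{-2}\big)-\beta\delta\Big)\,d\xi\,ds .
\end{multline*}
Now $\abs{\kappa}\le C\abs{\delta}$ and $\abs{\kappa_{t}}\le C(\abs{\delta}+\abs{\delta_{t}})$. Using \eqref{eq:delta} again, integrating by parts in time, and noting that $\delta(t)^{2}\le T\int_{0}^{t}\delta_{t}^{2}\,ds$, we obtain
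\begin{equation*}
  \int_{0}^{t}\kappa\,\frac{d\pi}{H^{2}}
  \le(\kappa\delta_{t})(t)+C\int_{0}^{t}(\delta^{2}+\delta_{t}^{2})\,ds
  \le\frac14\delta_{t}(t)^{2}+C\int_{0}^{t}\delta_{t}^{2}\,ds .
\end{equation*}
Since $\abs{\bar P_{t}}\le C\bar P$, it follows that
\begin{equation*}
  \mathcal{E}+\langle G,\bar P\rangle\le C\int_{0}^{t}\big(\mathcal{E}+\langle G,\bar P\rangle\big)\,ds .
\end{equation*}
By Gronwall's lemma, $X=\bar X$ and $H=\bar H$ on $[0,t_{1}]$, and \eqref{eq:delta} gives $\Pi=\bar\Pi$ on $[0,t_{1})$.

In particular $H(t_{1})\ge2c$, and $W(t_{1})$ is bounded. The proof of \eqref{eq:lift} applies to \eqref{eq:ODE} as well, and shows that $H\ge c$ for a short further time which is independent of $\xi$. Hence $t_{1}=T$.
\end{proof}

\begin{remark}
The results above do not depend on whether a strong solution actually reaches the bed. After such a contact, or for data with dry zones, we do not prove that the weak solution is unique or that it conserves its energy.
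\end{remark}

\begin{remark}
The continuity of the data at almost every point is what places an open set of full measure inside the wet region, in Corollary~\ref{cor:regular}. We do not know whether Theorem~\ref{thm:global} holds for data which are only bounded and measurable. The flatness of the bed is also essential to the method, since topography can destroy the sign of the right-hand side of \eqref{eq:elliptic}.
\end{remark}

\end{document}
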